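\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\ue}{u^\varepsilon}
\newcommand{\dP}{\partial P}
\newcommand{\dO}{\partial\Omega}
\newcommand{\Hb}{\overline H}
\newcommand{\ub}{\overline u}
\newcommand{\ul}{\underline u}
\newcommand{\MM}{\mathcal M}
\newcommand{\KK}{\mathcal K}
\newcommand{\TT}{\mathcal T}
\newcommand{\Sub}{\underline{\mathcal S}}
\newcommand{\Sol}{\mathcal S}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1: }{\it #2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Oscillating Dirichlet conditions with drift]{Oscillating Dirichlet conditions for fully nonlinear equations with an arbitrary periodic drift}
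\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the effective boundary condition for periodic, fully nonlinear elliptic equations with oscillating Dirichlet data and singular first-order terms. We assume no convexity and no condition on the direction of the drift. For the boundary layer problem, in any half-space and with almost periodic data, we prove that every bounded solution converges to a constant. For convex, concave or positively homogeneous operators we classify these solutions. In the homogeneous case, uniqueness holds if and only if $\Hb(-e)\le 0\le \Hb(e)$, where $\Hb$ is the effective Hamiltonian and $e$ the inner normal. Whether or not uniqueness holds, one distinguished solution gives the effective Dirichlet condition in $C^1$ domains. We deduce a homogenization theorem for viscous Hamilton--Jacobi equations. Three counterexamples show that our structural and periodicity assumptions cannot be dropped.
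\end{abstract}

\maketitle

\section{Introduction}

This article concerns the behavior, as $\e\to0$, of the solutions of
\begin{equation}\label{hom}
\left\{
\begin{array}{rcll}
F_\e(D^2\ue,D\ue,\ue,x/\e,x)&=&0&\hbox{in }\Omega,\\
\ue&=&g(x/\e,x)&\hbox{on }\dO,
\end{array}\right.
\end{equation}
where $\Omega\subset\R^N$, $N\ge2$, has a $C^1$ boundary. The equation is periodic in the fast variable and uniformly elliptic at the scale $\e$. At that scale its first-order terms may be as strong as its second-order terms, as in the Isaacs equation
$$\inf_\alpha\sup_\beta\big\{-\tr\big(A^{\alpha\beta}(x/\e)D^2\ue\big)-\e^{-1}b^{\alpha\beta}(x/\e)\cdot D\ue\big\}=0 .$$
Our purpose is to find the boundary condition that survives in the limit. A blow-up at a boundary point with inner unit normal $e$ leads to
\begin{equation}\label{half}
\left\{
\begin{array}{rcll}
F(D^2v,Dv,y)&=&0&\hbox{in }P:=\{y\cdot e>0\},\\
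v&=&\psi&\hbox{on }\dP,
\end{array}\right.
\end{equation}
and one expects the effective datum to be the limit of $v$ as $y\cdot e\to+\infty$, called its \emph{tail}.

Barles and Mironescu \cite{BM} carried out this program for $\Omega=P$. When $F$ depends on $Dv$, they need three hypotheses. The operator is convex. There is a subsolution tending to $-\infty$ as $y\cdot e\to+\infty$; this is their condition (F3), which goes back to \cite{BDLS} and forbids a drift away from the boundary. Finally, either $\dP$ is spanned by common periods of $F$ and $\psi$, or $F$ does not depend on $y$. The third hypothesis is what keeps them from treating curved domains.

For operators without gradient dependence, irrational directions and general domains were treated by Feldman \cite{F}, building on \cite{CKL}; see also \cite{LY}, and \cite{FK} for the continuity of the effective datum. The extension to gradient terms is left open in \cite{F}, where it is expected to require a barrier as in (F3). Equations in divergence form are studied in \cite{GVM,Pr,FZ}, and linear Neumann problems with a singular drift in \cite{GS}. The closest result we know for an arbitrary drift is due to Pankratova and Piatnitski \cite{PP}. For a linear equation in a semi-infinite cylinder, they show that bounded solutions converge to constants, and that the sign of an averaged drift decides uniqueness.

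We remove the three hypotheses of \cite{BM}. Let $F$ be periodic and uniformly elliptic, let $e$ be arbitrary and let $\psi$ be almost periodic. We first show that every bounded solution of \eqref{half} has a tail (Theorem~\ref{tail}). Suppose next that $F$ is star-shaped, which is the case for convex, concave and Isaacs operators. Then exactly one solution is \emph{balanced}: its tail $\mu$ lies between its infimum and its supremum on every hyperplane parallel to $\dP$. The set of all tails is $\{\mu\}$, $[\mu,\infty)$, $(-\infty,\mu]$ or $\R$, and the case that occurs does not depend on $\psi$. For Isaacs operators it is read off from the signs of the effective Hamiltonian at $\pm e$ (Theorem~\ref{class}). In all four cases, $\mu$ is the effective Dirichlet datum for \eqref{hom}, in the relaxed sense of viscosity solutions (Theorem~\ref{bc}). For viscous Hamilton--Jacobi equations we deduce the convergence of $\ue$, in non-characteristic half-spaces and, in the coercive case, in bounded domains (Theorem~\ref{conv}).

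The main difficulty is that \eqref{half} has no comparison principle in this generality. To obtain the tail, we compare a solution only with its own lattice translates; a Liouville theorem supplies the missing condition at infinity. To show that the balanced solution is unique, we prove that otherwise two such solutions would take their limit values in every ball of a fixed radius, and we exclude this by an argument of Krein--Rutman type at infinity.

Section~\ref{s:half} is devoted to \eqref{half} and Section~\ref{s:hom} to \eqref{hom}. Section~\ref{s:ex} shows that the star-shapedness of $F$, the periodicity of $F$ and the almost periodicity of $\psi$ cannot be dropped.

\section{The Dirichlet problem in a half-space}\label{s:half}

We write $P_R=\{y\cdot e>R\}$ and $\Pi_R=\partial P_R$. Limits \emph{at infinity} are taken as $y\cdot e\to+\infty$, uniformly in the other variables. The space $S^N$ of symmetric matrices carries the Euclidean norm. A continuous function is almost periodic if it is bounded and its translates are relatively compact for uniform convergence. The assumptions on $F:S^N\times\R^N\times\R^N\to\R$ are (F0)--(F2) of \cite{BM}, without convexity.

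\begin{itemize}
\item[(H0)] $F$ is $\Z^N$-periodic in $y$, and $F(0,0,y)=0$.
\item[(H1)] There is $K>0$ such that $|F(M,p,y)-F(M',p',y')|$ is at most
$$K\big\{\|M-M'\|+|p-p'|+|y-y'|(1+|p|+|p'|+\|M\|+\|M'\|)\big\}.$$
\item[(H2)] There is $\kappa>0$ such that $F(M+M',p,y)-F(M,p,y)\le-\kappa\tr M'$ if $M'\ge0$.
\end{itemize}

Other lattices reduce to $\Z^N$ by a linear change of variables. A \emph{subsolution} of \eqref{half} is a bounded usc function on $\overline P$ which is a viscosity subsolution in $P$ and is at most $\psi$ on $\dP$. Supersolutions and solutions are defined accordingly, so they are always bounded. Changing $v$ into $-v$ and $F$ into $-F(-M,-p,y)$ preserves the assumptions; this is what we mean by ``symmetry''.

Our first result is the following.

\begin{thm}\label{tail}
Assume (H0)--(H2). Let $e$ be any unit vector and let $\psi$ be almost periodic on $\dP$. Then every solution of \eqref{half} converges to a constant at infinity. The set $I(\psi)$ of these tails is a nonempty closed interval. Each $\ell\in I(\psi)$ is the tail of exactly one solution $v_\ell$, and
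\begin{equation}\label{order}
0\le v_{\ell'}-v_\ell\le\ell'-\ell\qquad\hbox{if }\ell\le\ell'.
\end{equation}
\end{thm}

Before the proof, we recall three standard facts. Set
$$\MM(M,p)=\sup\{\tr(AM):\ \kappa\,\mathrm{Id}\le A\le K\,\mathrm{Id}\}+K|p| .$$
Let $\Sub$ be the class of usc viscosity solutions of $-\MM(D^2w,Dw)\le0$, and let $\Sol=\Sub\cap(-\Sub)$. Both classes are stable under translations, addition of constants, multiplication by positive numbers and locally uniform limits.

\begin{itemize}
\item[(P1)] If $F(D^2u,Du,y)\le f_1$ and $F(D^2v,Dv,y)\ge f_2$, with $f_1,f_2$ continuous, then $w=u-v$ satisfies $-\MM(D^2w,Dw)\le f_1-f_2$. This is the comparison argument of \cite[Section III]{IL}, in which (H2) absorbs the error due to the dependence on $y$. In particular, solutions and their differences belong to $\Sol$.
\item[(P2)] The strong maximum principle holds in $\Sub$ \cite{BaDL}. Harnack's inequality and interior H\"older estimates hold in $\Sol$ \cite{CC,T}.
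\item[(P3)] In a slab $\{a<y\cdot e<b\}$, the maximum principle holds for the functions of $\Sub$ that are bounded above, and the Dirichlet problem for $F$ with bounded, uniformly continuous data is solvable by Perron's method \cite{CIL}. By barriers and (P2), a bounded solution in a half-space, or in a slab of width at least $1$, has a modulus of continuity that depends only on $N,K,\kappa$, its sup norm and the modulus of the data.
\end{itemize}

If $w\in\Sub$ is bounded above and usc on $\overline{P_R}$, then (P3) gives
\begin{equation}\label{mp}
\sup_{P_R}w\le\max\Big(\sup_{\Pi_R}w,\ \limsup_{y\cdot e\to+\infty}w\Big).
\end{equation}
With $\gamma=K/\kappa$, adding a positive multiple of $\exp(-\gamma\,y\cdot e)$ preserves $\Sub$. Hence, for $c>0$,
\begin{equation}\label{hopf}
w\le-c\ \hbox{on }\Pi_R,\quad\limsup_{y\cdot e\to+\infty}w\le0\quad\Longrightarrow\quad w\le-c\exp(-\gamma(y\cdot e-R))\ \hbox{in }P_R.
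\end{equation}

\begin{proof}[Proof of Theorem~\ref{tail}] In Steps 1--3, $v$ is any solution of \eqref{half}.

\step1{$v$ flattens at infinity.} Every bounded solution $V$ of the equation in $\R^N$ is constant. We recall the argument, which is due to Rossi \cite{R} and is also used in \cite{BM}. Let $z\in\Z^N$ and $m=\sup(V(\cdot+z)-V)$. Lattice translates of $V$ along a maximizing sequence converge, up to extraction, to a bounded solution $\tilde V$ for which $\tilde V(\cdot+z)-\tilde V$ has maximum $m$. By (P1) and (P2) this difference is constant, so $m=0$ because $\tilde V$ is bounded. Thus $V$ is periodic, and it is constant by (P2).

Limits of lattice translates of $v$ going to infinity are such solutions. Therefore, for each $L>0$,
\begin{equation}\label{flat}
\osc_{B_L(y)}v\to0\qquad\hbox{uniformly as }y\cdot e\to+\infty .
\end{equation}

\step2{$v$ inherits the almost periods of $\psi$.} Let $z'$ be the orthogonal projection of $z$ on $\dP$, and put
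$$Z_\delta=\{z\in\Z^N:\ |z\cdot e|+\|\psi(\cdot+z')-\psi\|_\infty\le\delta\}=-Z_\delta .$$
For each $\delta>0$ there is $L=L(\delta)$ such that
\begin{equation}\label{dense}
B_L(y)\cap Z_\delta\ne\emptyset\qquad\hbox{for all }y\in\dP .
\end{equation}
Indeed, the pairs $(z\cdot e,\psi(\cdot+z'))$ with $z\in\Z^N$, $|z\cdot e|\le\sqrt N$, form a totally bounded set. So there are $z_1,\dots,z_n$ such that each of these $z$ lies in some $z_i+Z_\delta$. Every point of $\dP$ is within distance $\sqrt N$ of such a $z$, and \eqref{dense} follows.

Let $\omega(\delta)$ be $\delta$ plus the modulus of continuity of $v$ at $\delta$. If $z\in Z_\delta$ and $z\cdot e\ge0$, then $v(\cdot+z)-v$ belongs to $\Sol$ and is bounded by $\omega(\delta)$ on $\dP$. By \eqref{flat}, it tends to $0$ at infinity. Hence \eqref{mp} yields
\begin{equation}\label{ap}
|v(y+z)-v(y)|\le\omega(\delta)\qquad\hbox{if }z\in Z_\delta\hbox{ and }y,\,y+z\in\overline P .
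\end{equation}

\step3{The tail.} Let $R\ge L(\delta)$ and $y,y_0\in\Pi_R$. By \eqref{dense}, some $z\in Z_\delta$ satisfies $y+z\in B_L(y_0)$. Then $|v(y)-v(y_0)|\le\omega(\delta)+\osc_{B_L(y_0)}v$. Letting $R\to\infty$ and then $\delta\to0$, we get $\osc_{\Pi_R}v\to0$. Choose $R_k\uparrow\infty$ such that $v(R_ke)$ has a limit $\ell$. The maximum principle between $\Pi_{R_k}$ and $\Pi_{R_{k+1}}$ shows that $v\to\ell$ at infinity.

\step4{The set of tails.} Uniqueness of $v_\ell$ and \eqref{order} follow from \eqref{mp}, and \eqref{order} shows that $I(\psi)$ is closed.

Solve the equation in $\{0<y\cdot e<T\}$ with data $\psi$ on $\Pi_0$ and a constant $\ell$ on $\Pi_T$. As $T\to\infty$, a subsequence converges locally uniformly to a solution of \eqref{half}, so $I(\psi)\neq\emptyset$. Comparison in the slabs gives two further properties; for the first one, take $\ell$ large.
\begin{itemize}
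\item[(E1)] Every subsolution of \eqref{half} lies below some solution.
\item[(E2)] If a subsolution $u_1$ and a supersolution $u_2$ of \eqref{half} both tend to $\ell$ at infinity, then $\ell\in I(\psi)$ and $u_1\le v_\ell\le u_2$.
\end{itemize}
If $\ell_0<\ell<\ell_1$ with $\ell_0,\ell_1\in I(\psi)$, then (E2) applies to $v_{\ell_1}+\ell-\ell_1$ and $v_{\ell_0}+\ell-\ell_0$. Thus $I(\psi)$ is an interval.
\end{proof}

We now determine $I(\psi)$. A solution $v$ with tail $\ell$ is called \emph{balanced} if
$$\inf_{\Pi_R}v\le\ell\le\sup_{\Pi_R}v\qquad\hbox{for all }R\ge0 .$$
We use one more assumption, which says that $F$ or $-F$ is star-shaped.
\begin{itemize}
\item[(H3)] Either $F(tM,tp,y)\le tF(M,p,y)$ for all $t\in[0,1]$ and all $(M,p,y)$, or the reverse inequality holds for all these values.
\end{itemize}
It holds if $F$ is convex or concave in $(M,p)$. It also holds if $F$ is \emph{homogeneous}, meaning positively homogeneous of degree one in $(M,p)$, as Isaacs operators are.

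For homogeneous $F$ we recall the effective Hamiltonian (see \cite{E2}, and \cite{IL} for the regularity). For each $p\in\R^N$ there is a unique number $\Hb(p)$ such that
\begin{equation}\label{cell}
F(D^2\chi_p,p+D\chi_p,y)=\Hb(p)\qquad\hbox{in }\R^N
\end{equation}
has a periodic solution $\chi_p$. This solution is Lipschitz continuous and can be chosen with $|\chi_p|\le C_0|p|$. The function $\Hb$ is homogeneous and $K$-Lipschitz.

\begin{thm}\label{class}
Assume (H0)--(H3), and let $e$ be any unit vector.

{\bf (i)} For each almost periodic $\psi$, Problem \eqref{half} has exactly one balanced solution. Its tail $\mu(\psi)$ is nondecreasing in $\psi$, and $\mu(\psi+c)=\mu(\psi)+c$ for constants $c$.

{\bf (ii)} One has $I(\psi)=\mu(\psi)+I(0)$, and $I(0)$ is one of the sets $\{0\}$, $[0,\infty)$, $(-\infty,0]$, $\R$.

{\bf (iii)} If $F$ is homogeneous, then
$$[0,\infty)\subset I(0)\iff\Hb(e)<0,\qquad(-\infty,0]\subset I(0)\iff\Hb(-e)>0 .$$
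In particular, \eqref{half} has a unique solution if and only if $\Hb(-e)\le0\le\Hb(e)$.
\end{thm}

Under the hypotheses of \cite[Theorem 2.2]{BM}, one has $I(0)=\{0\}$ and $\mu(\psi)$ is the constant found there.

\begin{proof}
By symmetry, we may assume the first alternative in (H3); it is used only in Step 3. For $\ell\in I=I(\psi)$, put $w_\ell=v_\ell-\ell$. This function solves the equation, equals $\psi-\ell$ on $\dP$ and tends to $0$ at infinity. By \eqref{order}, it is nonincreasing in $\ell$. Define
$$I^+=\{\ell\in I:\ \sup_{\Pi_R}w_\ell<0\hbox{ for some }R\},\qquad I^-=\{\ell\in I:\ \inf_{\Pi_R}w_\ell>0\hbox{ for some }R\}.$$
By \eqref{hopf}, each of these inequalities persists when $R$ increases, so $I^+\cap I^-=\emptyset$. By \eqref{order}, both sets are open in $I$, the set $I^+$ is a final segment of $I$, and $I^-$ is an initial segment. The tails of the balanced solutions form the interval $I^0=I\setminus(I^+\cup I^-)$.

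\step1{$I^0$ is not empty.} Let $\ell\in I^+$, with $w_\ell\le-2\eta<0$ on $\Pi_R$. The function equal to $\min(v_\ell,\ell-\eta)$ in $P_R$ and to $v_\ell$ elsewhere is a supersolution, and $v_\ell-\eta$ is a subsolution. By (E2), $\ell-\eta\in I$. Moreover $\ell>\inf\psi$, since otherwise $w_\ell\ge0$ by \eqref{mp}. If $I=I^+$, the closed set $I$ would thus be bounded below with no least element. Hence $I\ne I^+$, and likewise $I\ne I^-$. As $I$ is connected, $I^0\ne\emptyset$.

\step2{Non-uniqueness forces zeros in every large ball.} Suppose that $I^0$ is not a single point. Pick $\ell_0<\ell_1<\ell_2<\ell_3$ in $I^0$ and write $w_i=w_{\ell_i}$. Let $\omega$ be such that \eqref{ap} holds for the four functions, and fix $\delta$ with $\omega(\delta)\le\min(\ell_1-\ell_0,\ell_3-\ell_2)$. We claim that, for $i=1,2$ and $z\in Z_\delta$,
\begin{equation}\label{trap}
w_3(y)\le w_i(y+z)\le w_0(y)\qquad\hbox{if }y,\,y+z\in\overline P .
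\end{equation}
These points $y$ form a half-space. On its boundary, one of $y$ and $y+z$ belongs to $\dP$, where $w_0-w_i$ and $w_i-w_3$ are at least $\omega(\delta)$. So \eqref{ap} gives \eqref{trap} on this boundary, and \eqref{mp} gives it inside.

Let $L=L(\delta)$. Then
\begin{equation}\label{zeros}
w_1\hbox{ and }w_2\hbox{ each vanish somewhere in every ball }\overline B_L(y_0)\subset\overline P .
\end{equation}
Otherwise $w_i\ge c$ or $w_i\le-c$ on such a ball, for some $c>0$. By \eqref{dense} and \eqref{trap}, we would have $w_0\ge c$ or $w_3\le-c$ on the whole hyperplane $\Pi_{y_0\cdot e}$, although $\ell_0,\ell_3\in I^0$.

\step3{$I^0$ is a single point.} We show that \eqref{zeros} is impossible. The function $h=w_1-w_2$ belongs to $\Sol$, and it is positive by \eqref{hopf}. By (H3), $tw_2$ is a subsolution of the equation for $0\le t\le1$. Hence, by (P1),
\begin{equation}\label{super}
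-(w_1+\sigma h)=(1+\sigma)\Big(\frac{\sigma}{1+\sigma}\,w_2-w_1\Big)\in\Sub\qquad\hbox{for all }\sigma\ge0 .
\end{equation}
Since $h$ is a positive constant on $\dP$, there is $\sigma_1>0$ such that $w_1+\sigma_1h\ge0$ on $\dP$. By \eqref{mp}, this inequality holds in $P$. Therefore
$$\sigma_0:=\limsup_{y\cdot e\to+\infty}\big(-w_1/h\big)$$
is finite, and $\sigma_0\ge0$ by \eqref{zeros}. Take $y_k$ with $y_k\cdot e\to\infty$ and $-w_1(y_k)/h(y_k)\to\sigma_0$, and set
$$h_k=\frac{h(y_k+\cdot)}{h(y_k)},\qquad W_k=\frac{w_1(y_k+\cdot)}{h(y_k)} .$$
By Harnack's inequality, the $h_k$ are locally bounded above and below by positive constants. The $W_k$ belong to $\Sol$, satisfy $W_k\ge-\sigma_1h_k$, and are bounded at the origin. So they are locally bounded, again by Harnack's inequality. Along a subsequence, $h_k\to h_\infty>0$ and $W_k\to W$ locally uniformly in $\R^N$.

The function $-(W+\sigma_0h_\infty)$ is nonpositive and vanishes at the origin. It belongs to $\Sub$ by \eqref{super}, so it is identically zero. Consequently
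$$\frac{w_2(y_k+\cdot)}{h(y_k)}=W_k-h_k\longrightarrow-(1+\sigma_0)h_\infty<0$$
uniformly on $\overline B_L(0)$. This contradicts \eqref{zeros}. Hence $I^0=\{\mu(\psi)\}$.

Clearly $\mu(\psi+c)=\mu(\psi)+c$. Suppose that $\psi\le\tilde\psi$, and that the balanced solutions $v,\tilde v$ have tails $\mu>\tilde\mu$. By (E2), there is a solution $u$ with datum $\psi$ such that $v-\mu\le u-\tilde\mu\le\tilde v-\tilde\mu$. Then $u$ is balanced and has tail $\tilde\mu\neq\mu$, which is impossible. This proves (i).

\step4{Proof of (ii).} Suppose that $I^+\ne\emptyset$ for one datum. We then have $R\geq0$, $\eta>0$ and a bounded solution $w\le0$ in $P_R$, with $w\le-3\eta$ on $\Pi_R$ and $w\to0$ at infinity. Choose $z\in\Z^N$ with $z\cdot e>0$ so large that $w(\cdot+z)\ge-\eta$ on $\overline{P_R}$. For $y\in\R^N$, set
$$U(y)=\max\big\{w(y+jz)-j\eta:\ j\in\Z,\ j\ge0,\ y+jz\in\overline{P_R}\big\}.$$
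Where $y+jz\in\Pi_R$, the term of index $j$ is at most $-(j+3)\eta$, while the next term is at least $-(j+2)\eta$. So $U$ is locally the maximum of finitely many solutions, and it is a subsolution of the equation in $\R^N$. It is bounded on each $P_t$, tends to $0$ as $y\cdot e\to+\infty$, and tends to $-\infty$ as $y\cdot e\to-\infty$.

Now let $\psi$ be any almost periodic datum and let $\ell>\sup\psi$. For a large integer $n$, (E2) applies to $\ell+U(\cdot-nz)$ and to the constant $\ell$. Thus $\ell\in I(\psi)$. It follows that either $\max I(\psi)=\mu(\psi)$ for all $\psi$, or $I(\psi)\supset[\mu(\psi),\infty)$ for all $\psi$. The lower end is symmetric and $\mu(0)=0$, so (ii) holds.

\step5{Proof of (iii).} Let $\zeta(y)=y\cdot e+\chi_e(y)+C_0$, which is nonnegative on $\overline P$. If $\Hb(e)\ge0$, then $t\zeta$ is a supersolution of the equation for each $t>0$. By \eqref{mp}, any solution with datum $0$ lies below $t\zeta$. Letting $t\to0$ gives $I(0)\subset(-\infty,0]$.

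If $\Hb(e)<0$, let $u=1-C\exp(-\beta\zeta)$ with $C,\beta>0$. By homogeneity and (H1), in the viscosity sense,
$$F(D^2u,Du,y)\le C\beta\exp(-\beta\zeta)\big(\Hb(e)+K\beta\|D\zeta\|_\infty^2\big).$$
For $\beta$ small and then $C$ large, $u$ is a subsolution for the datum $0$. Applying (E2) to $u$ and the constant $1$ gives $1\in I(0)$. The second equivalence follows by symmetry, which changes $\Hb(p)$ into $-\Hb(-p)$.
\end{proof}

\begin{remark}\label{shift}
Both theorems apply in every half-space $P_t$. The set $I(0)$ does not depend on $t$, because the function $U$ of Step 4 is defined in all of $\R^N$. By \eqref{dense}, \eqref{ap} and uniform continuity, the trace of a solution on a hyperplane $\Pi_t$ is almost periodic. The restriction of a balanced solution to a smaller half-space is the balanced solution for its own trace. By \eqref{mp}, a balanced solution has the same supremum, and the same infimum, on $P_t$ and on $\Pi_t$. Finally, if $I(0)\subset(-\infty,0]$, then (E1) and \eqref{order} show that every subsolution lies below the balanced solution.
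\end{remark}

\section{Application to homogenization problems in general domains}\label{s:hom}

We return to \eqref{hom}. Let $\nu$ be the inner unit normal to $\dO$, and let $d$ be the distance to $\dO$ in $\overline\Omega$. A direction is \emph{rational} if it belongs to $\R\Z^N$. Let $AP$ be the space of almost periodic functions on $\R^N$, with the sup norm. We assume the following.

\begin{itemize}
\item[(H4)] For some $k$, the functions $\e^kF_\e(\e^{-2}M,\e^{-1}p,r,y,x)$ converge to $F(M,p,y,x)$, uniformly in $y$ and locally uniformly in $(M,p,r,x)\in S^N\times\R^N\times\R\times\overline\Omega$. The limit is continuous and $\Z^N$-periodic in $y$, and $F_x=F(\cdot,\cdot,\cdot,x)$ satisfies (H0)--(H3) for each $x\in\dO$.
\item[(H5)] The map $x\mapsto g(\cdot,x)$ is bounded and continuous from $\dO$ to $AP$.
\end{itemize}

For $x\in\dO$, let $\mu_x(t)$ be the tail of the balanced solution for $F_x$ in $\{y\cdot\nu(x)>t\}$ with datum $g(\cdot,x)$. Let $I_x(0)$ be the corresponding set $I(0)$. The parameter $t$ is the position of the blown-up boundary relative to the lattice. We set $\TT=\{0\}$ if $\Omega=P$, $\TT=\R$ otherwise, and
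$$g^+(x)=\sup_{t\in\TT}\mu_x(t),\qquad g^-(x)=\inf_{t\in\TT}\mu_x(t).$$
To discard the boundary layer, we use the half-relaxed limits
$$\ub_R(x)=\limsup_{\substack{\e\to0,\ x'\to x\\ d(x')\ge R\e}}\ue(x'),\qquad\ub(x)=\inf_{R>0}\ub_R(x)\qquad(x\in\overline\Omega),$$
and we define $\ul$ symmetrically. The function $\ub$ is usc on $\overline\Omega$, and in $\Omega$ it is the usual upper half-relaxed limit.

\begin{thm}\label{bc}
Assume (H4) and (H5). Let $\ue\in C(\overline\Omega)$ be uniformly bounded solutions of \eqref{hom}, and let $x\in\dO$.

{\bf (i)} The function $g^+$ is usc and $g^-$ is lsc. They coincide at $x$ if $\Omega=P$, or if $g(\cdot,x)$ is $\Z^N$-periodic and $\nu(x)$ is irrational.

{\bf (ii)} Suppose that $I_x(0)\subset(-\infty,0]$. For each $\delta>0$ there is $R_0$ such that, for $R\ge R_0$ and all $x_\e\in\dO$ tending to $x$,
$$\limsup_{\e\to0}\ue(x_\e+\e R\nu(x))\le g^+(x)+\delta .$$

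{\bf (iii)} With no condition on $I_x(0)$, suppose that $\ub(x)>g^+(x)$. Let $\phi^\e$ be continuous functions converging locally uniformly to $\phi$, where $\ub-\phi$ has a strict local maximum on $\overline\Omega$ at $x$. Then there are $\e_j\to0$ and local maximum points $x_j\in\Omega$ of $u^{\e_j}-\phi^{\e_j}$ such that $x_j\to x$ and $u^{\e_j}(x_j)\to\ub(x)$.

The symmetric statements hold for $\ul$ and $g^-$.
\end{thm}

When $I_x(0)=\{0\}$ and $g^+(x)=g^-(x)$, part (ii) and its symmetric form give the conclusion of \cite[Lemma 3.1]{BM}, by which the effective datum is identified there. In general the datum may be lost. Part (iii) then says that, where $\ub>g^+$, perturbed test functions \cite{E1} can be used as at an interior point. This is the relaxed Dirichlet condition, stated without reference to the limiting equation.

For the proof, fix $x$ and write $e=\nu(x)$ and $F=F_x$. For $(t,\psi)\in\R\times AP$, we call \emph{problem $(t,\psi)$} the Dirichlet problem for $F$ in $P_t$ with datum $\psi$, and we denote its balanced tail by $\mu(t,\psi)$. By periodicity,
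\begin{equation}\label{inv}
\mu(t-z\cdot e,\psi(\cdot+z))=\mu(t,\psi)\qquad\hbox{for }z\in\Z^N .
\end{equation}
Let $\KK$ be the closure in $\R\times AP$ of
$$\big\{(t-z\cdot e,\,g(\cdot+z,x)):\ t\in\TT,\ z\in\Z^N,\ |t-z\cdot e|\le\sqrt N\big\}.$$
This set is compact. We rely on the following lemma, proved afterwards.

\begin{lemma}\label{gap}
The function $\mu$ is continuous on $\R\times AP$, and $\mu\le g^+(x)$ on $\KK$. Let $\ell>g^+(x)$. For every large $R$ there is $c>0$ with the following property. If $(t,\psi)\in\KK$ and $u$ is a subsolution of problem $(t,\psi)$ whose upper limit at infinity is at most $\ell$, then $u\le\ell-c$ on $\Pi_{t+R}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{bc}] We begin by describing the blow-up limits.

\step1{Blow-up.} Let $\e_j\to0$, and let $\xi_j\in\dO$ tend to $x$. Write $\xi_j/\e_j=z_j+\tau_j$, with $z_j\in\Z^N$ and $\tau_j\in[0,1)^N$. Along a subsequence, $\tau_j\to\tau$ and $g(\cdot+z_j,x)\to\psi$ in $AP$. With $t=\tau\cdot e$, we have $(t,\psi)\in\KK$ and, by \eqref{inv} and the lemma,
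\begin{equation}\label{phase}
\mu(t,\psi)=\lim_j\mu_x(\xi_j\cdot e/\e_j).
\end{equation}
The domains of the functions $v_j(y)=u^{\e_j}(\e_j(z_j+y))$ converge locally to $P_t$. By (H4), the upper half-relaxed limit $v^*$ of the $v_j$ satisfies $F(D^2v^*,Dv^*,y)\le0$ in $P_t$, and also at the points of $\Pi_t$ where $v^*>\psi$.

There is in fact no such point $y_0$. Otherwise, maximize over $\overline{P_t}$ the function
$$v^*(y)-|y-y_0|^2/\eta-\lambda\big(1-\exp(-2\gamma(y\cdot e-t))\big).$$
For $\eta$ small, the maximum point is close to $y_0$ and $v^*>\psi$ there. For $\lambda$ large, the viscosity inequality then contradicts (H1) and (H2).

Thus $v^*$ is a subsolution of problem $(t,\psi)$. Since $v^*\le\ub_R(x)$ in $P_{t+R}$, its upper limit at infinity is at most $\ub(x)$. Note also that if $x_j\to x$ and $d(x_j)/\e_j\to s<\infty$, we may take for $\xi_j$ a boundary point nearest to $x_j$. We then get $\limsup u^{\e_j}(x_j)\le v^*(\tau+se)$ along the subsequence.

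\step2{Proof of (ii).} By Remark~\ref{shift}, each $v^*$ lies below a balanced solution whose tail is at most $g^+(x)$. It suffices to apply Lemma~\ref{gap} with $\ell=g^+(x)+\delta$.

\step3{Proof of (iii).} Take $\ell=\ub(x)$, and let $R$ and $c$ be as in Lemma~\ref{gap}. By Step 1 and an argument by contradiction, there is $r>0$ such that
\begin{equation}\label{band}
\ue(x')\le\ell-c/2\qquad\hbox{whenever}\quad\e+|x'-x|+|d(x')/\e-R|<r .
\end{equation}
Apply Step 1 at any point $x'\in\dO\cap B_r(x)$. By \eqref{band}, each blow-up limit is at most $\ell-c/2$ at distance $R$ from the boundary of its half-space. By \eqref{mp}, it is at most $\max(\ell-c/2,\ub(x'))$ at all larger distances. Sequences with $d(x_j)/\e_j\to\infty$ contribute at most $\ub(x')$ to $\ub_R(x')$. Hence
$$\ub\le\ub_R\le\max(\ell-c/2,\ub)\qquad\hbox{in }\overline\Omega\cap B_r(x).$$
It follows that $\ub_R(x)=\ell$, and that $x$ is a strict local maximum point of $\ub_R-\phi$.

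Let $\e_j$ be a sequence realizing $\ub_R(x)$. Let $x_j$ maximize $u^{\e_j}-\phi^{\e_j}$ on the intersection of $\{d\ge R\e_j\}$ with a small closed ball centered at $x$. As the maximum of $\ub_R-\phi$ is strict, $x_j\to x$ and $u^{\e_j}(x_j)\to\ell$. By \eqref{band}, $d(x_j)>R\e_j$ for large $j$. So $x_j$ is a local maximum point in $\Omega$.

\step4{Proof of (i).} If $g(\cdot,x)$ is periodic, \eqref{inv} shows that every $z\cdot e$ is a period of the continuous function $\mu_x$. For irrational $e$ these numbers are dense in $\R$, and $\mu_x$ is constant. If $\Omega=P$, then $g^+=g^-$ by definition.

Now let $x_j\in\dO$ tend to $x$, let $t_j\in\TT$ and put $e_j=\nu(x_j)$. Let $v_j$ be the balanced solution that defines $\mu_{x_j}(t_j)$, and set
$$m(R)=\limsup_j\ \sup\{v_j(y):\ y\cdot e_j=t_j+R\},\qquad\ell=\inf_{R>0}m(R).$$
The function $m$ is nonincreasing by Remark~\ref{shift}, and $\ell\ge\limsup_j\mu_{x_j}(t_j)$. So it suffices to prove that $\ell\le g^+(x)$.

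If this fails, take $R$ and $c$ from Lemma~\ref{gap}. Along a subsequence, there are $y_j$ with $y_j\cdot e_j=t_j$ and $v_j(y_j+Re_j)\to m(R)$. Write $y_j=z_j+\tau_j$ as in Step 1. After a further extraction, the upper half-relaxed limit of $v_j(\cdot+z_j)$ is a subsolution of some problem $(t,\psi)\in\KK$, and its upper limit at infinity is at most $\ell$. The lemma gives $m(R)\le\ell-c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{gap}]
By Theorem~\ref{class}(i), $\mu$ is $1$-Lipschitz in $\psi$. For fixed $\psi$, the balanced solutions of the problems $(t,\psi)$ are bounded by $\|\psi\|_\infty$, so they have a common modulus of continuity. If $t'-t>0$ is small, the trace on $\Pi_{t'}$ of the balanced solution in $P_t$ is therefore uniformly close to $\psi$. By Remark~\ref{shift}, $\mu(t,\psi)$ is close to $\mu(t',\psi)$. Thus $\mu$ is continuous, and $\mu\le g^+(x)$ on $\KK$ by \eqref{inv}.

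By compactness, it is enough to prove the last assertion for $(t,\psi)$ near a given point $(t_0,\psi_0)\in\KK$. Put $\eta=(\ell-g^+(x))/2$. For small $\delta>0$ we have $\mu(t_0-\delta,\psi_0+\eta)<\ell$. We choose a solution $V$ of problem $(t_0-\delta,\psi_0+\eta)$: the one with tail $\ell$ if $[0,\infty)\subset I_x(0)$, and the balanced one otherwise. Its sup norm and its modulus of continuity are controlled independently of $\delta$. So we can fix $\delta$ such that
$$V\ge\psi\ \hbox{ on }\Pi_t\qquad\hbox{whenever }|t-t_0|<\delta\hbox{ and }\|\psi-\psi_0\|_\infty<\eta/2 .$$
For such $(t,\psi)$ we have $u\le V$ in $P_t$, by \eqref{mp} in the first case and by Remark~\ref{shift} in the second.

Finally, for each large $R$, the supremum of $V$ on $\{|y\cdot e-t_0-R|\le\delta\}$ is less than $\ell$. In the first case this follows from $\ell\in I^+$ and \eqref{hopf}. In the second case the tail of $V$ is less than $\ell$.
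\end{proof}

We now use Theorem~\ref{bc} to pass to the limit in the viscous Hamilton--Jacobi problem
\begin{equation}\label{vhj}
\ue+F(\e D^2\ue,D\ue,x/\e)=f(x)\ \hbox{ in }\Omega,\qquad\ue=g(x/\e,x)\ \hbox{ on }\dO .
\end{equation}
Here $F$ is homogeneous, so that (H4) holds with $k=1$, and $f$ is bounded and continuous on $\overline\Omega$. The limiting problem is
\begin{equation}\label{eff}
u+\Hb(Du)=f\ \hbox{ in }\Omega,\qquad u=g^-\ \hbox{ on }\dO,
\end{equation}
with the boundary condition in the relaxed sense \cite{B,CIL}. A subsolution of \eqref{eff} is a bounded usc function on $\overline\Omega$ that satisfies the viscosity inequality in $\Omega$ and at the boundary points where $u>g^-$. Supersolutions are defined symmetrically. A solution is a function on $\Omega$ which is the restriction both of a subsolution and of a supersolution.

\begin{thm}\label{conv}
Let $F$ be homogeneous and satisfy (H0)--(H2), and assume (H5). Suppose that one of the following holds.

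{\bf (a)} $\Omega=P$, $\Hb(e)\ne0$ and $\Hb(-e)\ne0$.

{\bf (b)} $\Omega$ is a bounded $C^1$ domain, $\dO$ contains no open piece of a hyperplane with rational normal, $g$ is $\Z^N$-periodic in its first variable, and $\Hb(p)>0$ for $p\ne0$.

Then $g^-$ is continuous on $\dO$, and the bounded continuous solutions $\ue$ of \eqref{vhj} converge locally uniformly in $\Omega$ to the unique solution of \eqref{eff}.
\end{thm}

In case (b), the points with rational normal may fill a set of positive surface measure. At these points the limit selects the lowest value of $\mu_x$. To prove this, we need to carry an upper bound from the scale $\e$ to the scale $1$.

\begin{lemma}\label{cone}
Let $F$ be as in Theorem~\ref{conv}, with $\Hb(p)\ge c_0|p|$ for some $c_0>0$. Given $B\ge1$, there are $L,R_0,C$ with the following property. Let $A\ge0$, $R\ge R_0$, $T\ge2R$ and $y_0\in\R^N$. Write $y=y_0+se+y'$ with $y'\perp e$, and set
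$$\Gamma=\{R\le s\le T,\ |y'|\le s\},\qquad\Gamma_0=\Gamma\cap\{s\le R+L\}.$$
If $v\in C(\Gamma)$, $|v|\le B$ and $F(D^2v,Dv,y)\le A$ in the interior of $\Gamma$, then
$$v(y)\le\max_{\Gamma_0}v+R^{-1/2}+C(A+1/T)\,s+C|y'|^2/s^2\qquad\hbox{in }\Gamma .$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{conv}] The maximum principle gives $|\ue|\le\max(\|f\|_\infty,\|g\|_\infty)$.

\step1{The viscosity inequalities.} Let $\phi$ be smooth, and let $\ub-\phi$ have a strict local maximum at $x$, where $x\in\Omega$ or $\ub(x)>g^+(x)$. Put $p=D\phi(x)$ and $\phi^\e=\phi+\e\chi_p(\cdot/\e)$. We have points $x_j$ as in Theorem~\ref{bc}(iii); for $x\in\Omega$ their existence is standard. By (P1), the function $W(y)=\e^{-1}\ue(\e y)-p\cdot y-\chi_p(y)$ satisfies
$$-\MM(D^2W,DW)\le(f-\ue)(\e y)-\Hb(p).$$
Take $\e=\e_j$ and test this with $\e^{-1}\phi(\e y)-p\cdot y$ at $x_j/\e$. The first and second derivatives of the test function tend to $0$ there, so $\ub(x)+\Hb(p)\le f(x)$.

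By symmetry, $\ul$ is a supersolution of \eqref{eff}. In case (a), $g^+=g^-$ is continuous by Theorem~\ref{bc}(i), and $\ub$ is a subsolution of \eqref{eff}.

\step2{The boundary values in case (b).} Since $\Hb$ is coercive, $\ub$ is Lipschitz continuous in $\Omega$. We show that its continuous extension to $\overline\Omega$ is at most $g^-$ on $\dO$, and hence is a subsolution of \eqref{eff}.

Fix $x\in\dO$ and put $e=\nu(x)$. For small $\e$ there are $\xi_\e\in\dO$, tending to $x$, with $\mu_x(\xi_\e\cdot e/\e)=g^-(x)$. This is clear if $e$ is irrational. If $e$ is rational, $\mu_x$ is continuous and periodic, and $\xi\mapsto\xi\cdot e$ is nonconstant on each connected neighborhood of $x$ in $\dO$. On that neighborhood, $\xi\cdot e/\e$ covers a full period once $\e$ is small.

Choose $r>0$ such that $\{\xi+se+x':\ 0<s\le r,\ x'\perp e,\ |x'|\le s\}\subset\Omega$ for all $\xi\in\dO$ near $x$. Let $0<s<r$, and take a sequence $\e_j$ realizing $\ub(x+se)$. Blow up at $\xi_{\e_j}$ as in the proof of Theorem~\ref{bc}. Since $\Hb(e)>0$, the limit $v^*$ lies below the balanced solution $V$ of problem $(t,\psi)$, whose tail is $g^-(x)$ by \eqref{phase}. We apply Lemma~\ref{cone} to $v_j$, with $y_0=\tau_j$, $A=O(\e_j)$ and $T=r/\e_j$. In the limit,
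$$\ub(x+se)\le\sup_{P_{t+R}}V+R^{-1/2}+C's,$$
where $C'$ does not depend on $R$ or $s$. Letting $R\to\infty$ and then $s\to0$ proves the claim.

Next we show that $g^-$ is usc, and so continuous. Take $t_0$ with $\mu_x(t_0)=g^-(x)$, and let $V$ be the corresponding balanced solution. Let $x_j\to x$ in $\dO$, and let $v_j$ be the balanced solution in $\{(y-t_0e)\cdot\nu(x_j)>0\}$ with datum $g(\cdot,x_j)$. Its tail is at least $g^-(x_j)$. Apply Lemma~\ref{cone} with $y_0=t_0e$ and $A=0$, and let $T\to\infty$, then $s\to\infty$ with $y'=0$. This gives $g^-(x_j)\le\max_{\Gamma_0}v_j+R^{-1/2}$. As before, the upper half-relaxed limit of the $v_j$ lies below $V$. Letting $j\to\infty$ and then $R\to\infty$, we get $\limsup g^-(x_j)\le g^-(x)$.

\step3{Comparison for \eqref{eff}.} It remains to prove that any subsolution $u$ and any supersolution $v$ of \eqref{eff} satisfy $u\le v$ in $\Omega$. This gives uniqueness, and also $\ub=\ul$ in $\Omega$, hence the convergence. We follow the classical arguments of \cite{S,B}. We first arrange the following property, together with its symmetric form.

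\begin{itemize}
\item[($*$)] If $x_0\in\dO$ and $v(x_0)<g^-(x_0)$, there are $\xi_j\to0$ and $r_j\to0^+$ such that $u(x_0+\xi_j)\to u(x_0)$, and $B_{r_j}(y+\xi_j)\subset\Omega$ for all $y\in\overline\Omega$ near $x_0$.
\end{itemize}

Observe that $u(x_0)\le g^-(x_0)$ whenever $\Hb(\nu(x_0))>0$. Indeed, let $\varrho$ be a $C^1$ defining function of $\Omega$, positive inside. If $u(x_0)>g^-(x_0)$, the viscosity inequality applies at a maximum point of $u-|\cdot-x_0|^2/\eta-\lambda\varrho$ for $\eta$ small, and it fails for $\lambda$ large. Symmetrically, $v(x_0)\ge g^-(x_0)$ whenever $\Hb(-\nu(x_0))<0$.

In case (b), it follows that $u\le g^-$ on $\dO$, so the symmetric form of ($*$) is void. We replace $u$ by the continuous extension of the Lipschitz function $u|_\Omega$. Then ($*$) holds with $\xi_j=\nu(x_0)/j$ and $r_j=1/(2j)$, for large $j$.

In case (a), ($*$) is void if $\Hb(-e)<0$. If $\Hb(-e)>0$, we replace the boundary values of $u$ by $\tilde u(x_0)=\limsup_{P\ni x\to x_0}u(x)$, and ($*$) holds with $r_j=\xi_j\cdot e$. To see that the new function is a subsolution, it suffices to check that $\tilde u(x_0)=u(x_0)$ when $u(x_0)>g^-(x_0)$. Suppose instead that $\tilde u(x_0)<u(x_0)$. For small $\eta$, let $x_1$ maximize $u-|\cdot-x_0|^2/\eta$ on $\dP$. Then $u(x_1)>g^-(x_1)$, and $x_1$ is a local maximum point on $\overline P$ of $u(x)-|x-x_0|^2/\eta+\lambda\,x\cdot e$ for every $\lambda$. The viscosity inequality fails as $\lambda\to+\infty$. The symmetric form of ($*$) is obtained in the same way from $\Hb(e)\ne0$.

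Suppose now that $\sup(u-v)>0$. For small $\alpha>0$, the function $u-v-\alpha(1+|x|^2)^{1/2}$ has a maximum point $x_0$ with $u(x_0)-v(x_0)>K\alpha$. Put $\Phi(x)=\alpha(1+|x|^2)^{1/2}+|x-x_0|^4$. If $x_0\in\dO$, then $v(x_0)<g^-(x_0)$ or $u(x_0)>g^-(x_0)$. By symmetry we treat the first case, and we take $\xi_j,r_j$ from ($*$). If $x_0\in\Omega$, we take $\xi_j=0$ and $r_j=1/j$. Let $(x_j,y_j)$ maximize
$$u(x)-v(y)-\Phi(y)-j\,r_j^{-2}|x-y-\xi_j|^2\qquad\hbox{on }\overline\Omega\times\overline\Omega .$$
Comparing with $(x_0+\xi_j,x_0)$ shows that $|x_j-y_j-\xi_j|=o(r_j)$, that $x_j,y_j\to x_0$, and that $u(x_j)\to u(x_0)$ and $v(y_j)\to v(x_0)$. So $x_j\in\Omega$ for large $j$, and both viscosity inequalities apply. Subtracting them gives
$$u(x_j)-v(y_j)\le f(x_j)-f(y_j)+K|D\Phi(y_j)|.$$
In the limit $u(x_0)-v(x_0)\le K\alpha$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cone}]
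Choose $\sigma>0$ so small that $L=3\sqrt{C_0/\sigma}$ satisfies $2K\sigma(N+L)\le c_0/2$. We take $R_0\ge3L+1$, and we set
$$\phi=\lambda s-s^{-1/2}+16B|y'|^2/s^2,\qquad\lambda=4A/c_0+16B/T .$$
Let $y_1$ be a maximum point of $v-\phi$ on $\Gamma$, and let $s_1$ be its coordinate $s$. We claim that $y_1$ is within distance $L$ of $\partial\Gamma$.

Suppose not, and put $p=D\phi(y_1)$. Since $(y-y_0)\cdot D\phi=\lambda s+\frac12s^{-1/2}$, we have
\begin{equation}\label{grad}
\sqrt2\,|p|\ge\lambda+\tfrac12s_1^{-3/2}.
\end{equation}
On $B_L(y_1)$ we have $\|D^2\phi\|\le Cs_1^{-2}\le\sigma|p|$, if $R_0$ is large. On this ball, therefore,
$$v(y)\le v(y_1)+p\cdot(y-y_1)+\tfrac12\sigma|p|\,|y-y_1|^2 .$$
As $|\chi_p|\le C_0|p|$, the choice of $L$ forces $v-p\cdot y-\chi_p-\sigma|p||y-y_1|^2$ to have an interior maximum in $B_L(y_1)$. By (P1) and \eqref{cell},
$$c_0|p|\le\Hb(p)\le A+2K\sigma(N+L)|p| .$$
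Hence $|p|\le2A/c_0$, which contradicts \eqref{grad} and proves the claim.

If $y_1\in\Gamma_0$, then $v-\phi\le\max_{\Gamma_0}v+R^{-1/2}$ in $\Gamma$. Otherwise $|y_1'|\ge s_1/2$ or $s_1\ge T/2$. In that case $\phi(y_1)\ge2B$, so $v-\phi\le-B\le\max_{\Gamma_0}v$ in $\Gamma$. The lemma follows in both cases.
\end{proof}

\section{Examples and remarks}\label{s:ex}

For a linear operator $F=-\tr(A(y)M)-b(y)\cdot p$, one has $\Hb(p)=-\bar b\cdot p$, where $\bar b$ is the average of $b$ against the invariant probability measure of the diffusion on the torus. By Theorem~\ref{class}, Problem \eqref{half} is uniquely solvable if $\bar b\cdot e\le0$, and every real number is a tail if $\bar b\cdot e>0$. This is the dichotomy of \cite{PP}, now in all directions.

The half-lines in Theorem~\ref{class} are a nonlinear effect. For $F=-\tr(A(y)M)+a(y)|p|$ with $a>0$, evaluating \eqref{cell} at a maximum point of $\chi_p$ gives $\Hb(p)\ge|p|\min a$. Thus $I(\psi)=(-\infty,\mu(\psi)]$. Condition (F3) of \cite{BM} fails in every direction, but Theorem~\ref{conv} applies.

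We now show that our hypotheses cannot be dropped. In the three examples $N=2$ and $e=(0,1)$.

\begin{example}[Without (H3), Theorem~\ref{class} fails]
We use the period $2\pi$. Let $\varphi\in C_c^\infty(B_{1/4})$ satisfy $0\le\varphi\le1$ and $\varphi(0)=1$. Put $r_j=\exp(-y_2-2\pi j)$, $q=(\sin y_1,\cos y_1-\frac14)$ and
$$F(M,p,y)=-\tr M-\frac14\sum_{j\in\Z}\min(\|M\|,r_j)\,\varphi\Big(\frac p{r_j}+q\Big).$$
The term of index $j$ vanishes unless $\frac12<|p|/r_j<\frac32$, so at most one term is nonzero at each point. The sum is periodic in $y$. Its Lipschitz constants in $M$, $p$ and $y$ are at most $1$, $C$ and $C|p|$. Hence (H0)--(H2) hold, with $\kappa=3/4$. All affine functions solve the equation, so (F3) of \cite{BM} holds and $I(0)=\{0\}$.

Nevertheless, both
$$v=\exp(-y_2)\cos y_1\qquad\hbox{and}\qquad\tilde v=v+\tfrac14(1-\exp(-y_2))$$
solve \eqref{half} with $\psi=\cos y_1$. For each of them only the index $j=0$ can contribute. For $v$, we have $\Delta v=0$ and the argument of $\varphi$ is $(0,-\frac14)$. For $\tilde v$, the argument is $0$, $-\Delta\tilde v=r_0/4$ and $\|D^2\tilde v\|\ge(\sqrt2-\frac14)r_0\ge r_0$. Both solutions are balanced, and their tails are $0$ and $\frac14$.
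\end{example}

\begin{example}[Uniqueness fails for general data]
Let $n_i=(1,i)$ for $1\le i\le4$. Take $F=-\tr M+H(p)$, where $H$ is Lipschitz and homogeneous, with $H(\pm e)=\pm1$ and $H(n_i)=(-1)^i|n_i|^2$. Then $\Hb=H$, so uniqueness holds for all almost periodic data.

For $i=1,3$, the function $(1-\exp(-n_i\cdot y))^+$ is a subsolution and $\min(1,\exp(n_{i+1}\cdot y))$ is a supersolution, for the bounded Lipschitz datum $\psi=\min(1,\exp y_1)$. They are ordered in $P$, because $n_{i+1}\cdot y\ge n_i\cdot y$ there. Solving in slabs and passing to the limit gives a solution $v_i$ between them. Along the ray $y_1=-\frac52y_2$, we have $v_1\to0$ and $v_3\to1$. So the uniqueness in Theorem~\ref{class}(iii) does not come from a comparison principle for all bounded, uniformly continuous data, such as \cite[Lemma 2.1]{BM}.
\end{example}

\begin{example}[Theorem~\ref{tail} fails if $F$ is only almost periodic]
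This example is in the spirit of Rossi's counterexample to the Liouville property \cite{R}. Consider
$$-\Delta v+V'(y_1)\,\partial_1v=0,\qquad V(s)=\beta\sum_{n\ge0}2^n\big(1-\cos(3^{-n}s)\big),\qquad\psi=\cos(y_1/2).$$
The coefficient $V'$ is smooth and almost periodic, with bounded derivatives. The bounded solution $v$ is unique, because $y_2$ solves the equation. We have $V(s)>0$ for $s\ne0$, and $V(s)\ge c\beta|s|^{\log_32}$ for $|s|\ge1$. So the probability measure $\pi$ proportional to $\exp(-V(s))\,ds$ concentrates at $0$ as $\beta\to\infty$. We fix $\beta$ such that $\int\psi\,d\pi>0$.

The equation reads $\operatorname{div}(\exp(-V)Dv)=0$. Hence $\int v(\cdot,y_2)\,d\pi$ is a bounded affine function of $y_2$, and so it is constant. If $v$ converged uniformly to a constant $\ell$, we would get $\ell=\int\psi\,d\pi>0$. However, translation by $2\pi3^j$ in $y_1$ changes $\psi$ into $-\psi$, and changes $V'$ by $o(1)$ as $j\to\infty$. By uniqueness, the corresponding translates of $v$ converge locally uniformly to $-v$. This gives $\ell=-\ell$, a contradiction.
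\end{example}

We close with what is not proved here. Theorem~\ref{bc} identifies the boundary condition for every drift. The convergence of $\ue$ also requires an interior homogenization result and a comparison principle for the limiting problem, and we have supplied these only in the two cases of Theorem~\ref{conv}. In particular, we do not treat the second-order limits that are expected for Isaacs equations when $\Hb\equiv0$, and we obtain no rate of convergence.

\begin{thebibliography}{99}

\bibitem{BaDL} Bardi, M. and Da Lio, F.: {\sl On the strong maximum principle for fully nonlinear degenerate elliptic equations}, Arch. Math. (Basel) 73 (1999), 276--285.

\bibitem{B} Barles, G.: {\sc Solutions de viscosit\'e des \'equations de Hamilton--Jacobi}, Springer, 1994.

\bibitem{BDLS} Barles, G., Da Lio, F., Lions, P.-L. and Souganidis, P. E.: {\sl Ergodic problems and periodic homogenization for fully nonlinear equations in half-space type domains with Neumann boundary conditions}, Indiana Univ. Math. J. 57 (2008), 2355--2376.

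\bibitem{BM} Barles, G. and Mironescu, E.: {\sl On homogenization problems for fully nonlinear equations with oscillating Dirichlet boundary conditions}, Asymptot. Anal. 82 (2013), 187--200; arXiv:1205.4496.

\bibitem{CC} Caffarelli, L. A. and Cabr\'e, X.: {\sc Fully nonlinear elliptic equations}, Amer. Math. Soc., 1995.

\bibitem{CKL} Choi, S., Kim, I. C. and Lee, K.-A.: {\sl Homogenization of Neumann boundary data with fully nonlinear operator}, Anal. PDE 6 (2013), 951--972.

\bibitem{CIL} Crandall, M. G., Ishii, H. and Lions, P.-L.: {\sl User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{E1} Evans, L. C.: {\sl The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 359--375.

\bibitem{E2} Evans, L. C.: {\sl Periodic homogenisation of certain fully nonlinear partial differential equations}, Proc. Roy. Soc. Edinburgh Sect. A 120 (1992), 245--265.

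\bibitem{F} Feldman, W. M.: {\sl Homogenization of the oscillating Dirichlet boundary condition in general domains}, J. Math. Pures Appl. 101 (2014), 599--622.

\bibitem{FK} Feldman, W. M. and Kim, I. C.: {\sl Continuity and discontinuity of the boundary layer tail}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017), 1017--1064.

\bibitem{FZ} Feldman, W. M. and Zhang, Y. P.: {\sl Continuity properties for divergence form boundary data homogenization problems}, Anal. PDE 12 (2019), 1963--2002.

\bibitem{GVM} G\'erard-Varet, D. and Masmoudi, N.: {\sl Homogenization and boundary layers}, Acta Math. 209 (2012), 133--178.

\bibitem{GS} Guillen, N. and Schwab, R. W.: {\sl Neumann homogenization via integro-differential operators, Part 2: singular gradient dependence}, SIAM J. Math. Anal. 50 (2018), 1679--1719.

\bibitem{IL} Ishii, H. and Lions, P.-L.: {\sl Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

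\bibitem{LY} Lee, K.-A. and Yoo, M.: {\sl Homogenization of fully nonlinear elliptic equations with oscillating Dirichlet boundary data}, arXiv:1304.7070.

\bibitem{PP} Pankratova, I. and Piatnitski, A.: {\sl On the behaviour at infinity of solutions to stationary convection-diffusion equation in a cylinder}, Discrete Contin. Dyn. Syst. Ser. B 11 (2009), 935--970.

\bibitem{Pr} Prange, C.: {\sl Asymptotic analysis of boundary layer correctors in periodic homogenization}, SIAM J. Math. Anal. 45 (2013), 345--387.

\bibitem{R} Rossi, L.: {\sl Liouville type results for periodic and almost periodic linear operators}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 2481--2502.

\bibitem{S} Soner, H. M.: {\sl Optimal control with state-space constraint I}, SIAM J. Control Optim. 24 (1986), 552--561.

\bibitem{T} Trudinger, N. S.: {\sl Comparison principles and pointwise estimates for viscosity solutions of nonlinear elliptic equations}, Rev. Mat. Iberoamericana 4 (1988), 453--468.

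\end{thebibliography}
\end{document}
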